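\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Partially Periodic Schr\"odinger Operators]{Partially Periodic Schr\"odinger Operators Without Absolutely Continuous Spectrum at High Energies}
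\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a lattice $\Gamma\subset\bbR^n$, $n\in\bbN$, we study $H_V=-\Delta+V$ in $L^2(\bbR^{n+1})$, where the smooth potential $V(x,y)$ is $\Gamma$-periodic in $x\in\bbR^n$, even in $y\in\bbR$, and tends to zero with all its derivatives as $|y|\to\infty$. We prove that periodicity in all directions but one does not guarantee any absolutely continuous spectrum at high energies: for a dense $G_\delta$ set of such $V$, the spectrum of $H_V$ is purely singular continuous on a half-line that depends only on $\Gamma$. At low energies absolutely continuous spectrum is always present. For $n=1$ and period $2\pi$, the absolutely continuous spectrum always contains $[0,1]$ and generically does not meet $(9/4,\infty)$.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

This paper concerns the spectral type of Schr\"odinger operators which are periodic in all directions but one. To be specific, let $\Gamma\subset\bbR^n$, $n\in\bbN$, be a lattice of full rank, with dual lattice $\Gamma^*=\{m\in\bbR^n\,|\,m\cdot\Gamma\subseteq2\pi\bbZ\}$, and consider
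\begin{equation}
H_V=-\Delta+V(x,y),\quad (x,y)\in\bbR^n\times\bbR,
\end{equation}
in $L^2(\bbR^{n+1})$. We denote by $\cX$ the space of real-valued smooth $V$ which are $\Gamma$-periodic in $x$, even in $y$, and tend to zero with all their derivatives as $|y|\to\infty$, uniformly in $x$. With the norms $\|\cdot\|_{C^r}$, $r\in\bbN$, this is a Fr\'echet space. The potentials of compact support in $y$ form a dense subspace $\cX_c$.

Fully periodic Schr\"odinger operators have purely absolutely continuous spectrum, by the theorem of Thomas \cite{Th73}. Much less is known in the partially periodic case, for which we refer to \cite[Sect.~9.4]{Ku16}. Its scattering theory goes back to Davies and Simon \cite{DS78}. Filonov and Klopp \cite{FK04} proved pure absolute continuity for potentials which decay superexponentially in the nonperiodic variables. Eigenvalues were excluded by Hoang and Radosz \cite{HR14} for waveguides in planar periodic media, and by Filonov for short-range decay (see the account in \cite[Sect.~1.2]{BDMY}). The most recent work we know of, \cite{BDKMY} and \cite{BDMY}, treats potentials of compact support in the nonperiodic variables and obtains ballistic transport along the periodic ones.

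These results leave open whether periodicity itself produces absolutely continuous spectrum when no rate of decay is assumed. There are good reasons to expect that it does. Without periodicity, a generic decaying potential has purely singular continuous positive spectrum \cite{Si95}. But $H_V$ is a direct integral of operators $H_V(\theta)$ depending analytically on the quasimomentum $\theta$, and integration over $\theta$ tends to turn singular spectrum into absolutely continuous spectrum. For instance, if $V$ depends on $y$ only, then $H_V$ is purely absolutely continuous, whatever the spectral type of its fibers. Moreover, analytic direct integrals of operators with compact resolvent have no singular continuous spectrum \cite{FS06}. To remove the absolutely continuous spectrum of $H_V$, one has to concentrate the spectral measures of almost all fibers on \emph{one and the same} null set.

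We show that this is possible at all sufficiently high energies, and that it is the generic situation. Let
\begin{equation}
O(\theta,\lambda)=\big\{m\in\Gamma^*\,\big|\,|\theta+m|^2<\lambda\big\}
\end{equation}
be the set of open channels. Fix a basis $g_1,\dots,g_n$ of $\Gamma^*$, and let $\cG$ consist of the vectors $g_j$ and $g_j+g_l$, $j<l$. Let $\lambda_1<\infty$ be the least number such that for all $\lambda>\lambda_1$ and $\theta\in\bbR^n$,
\begin{align}
&\text{$0$ is an interior point of the convex hull of $\theta+O(\theta,\lambda)$,}\label{1.3}\\
&\text{there is an $m_0$ with $m_0,\,m_0\pm g\in O(\theta,\lambda)$ for all $g\in\cG$.}\label{1.4}
\end{align}
Our principal result, Theorem \ref{t5.4}, states that for a dense $G_\delta$ set of $V\in\cX$,
\begin{equation}
\sigma_{ac}(H_V)\cap(\lambda_1,\infty)=\sigma_{p}(H_V)\cap(\lambda_1,\infty)=\emptyset,\quad
[\lambda_1,\infty)\subseteq\sigma_{sc}(H_V).\label{1.5}
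\end{equation}
Some restriction on the energy is necessary. By Theorem \ref{t5.5}, every $V\in\cX$ satisfies
\begin{equation}
[0,\lambda_0]\subseteq\sigma_{ac}(H_V),\quad \lambda_0=\min\big\{|m|^2\,\big|\,m\in\Gamma^*\backslash\{0\}\big\}.\label{1.6}
\end{equation}
For $\Gamma=2\pi\bbZ$ one has $\lambda_0=1$ and $\lambda_1=9/4$.

The proof of \eqref{1.5} adds to a given $V\in\cX_c$ a weak and distant reflector. It returns a fixed fraction of the outgoing wave with a rapidly oscillating phase that depends on the energy $\lambda$ but not on $\theta$. Two observations make this possible. The first is that, in terms of the transverse momenta $k_m=(\lambda-|\theta+m|^2)^{1/2}$, one has an identity
\begin{equation}
\lambda=\sum_{m\in O}P_m\big(k_m^2\big)\label{1.7}
\end{equation}
with polynomials $P_m$ that are increasing near a prescribed point. A phase $TP_m(k_m^2)$, with $T$ large, can be produced by a potential depending on $y$ only. Hence a wave which visits the channels one after another acquires the phase $T\lambda$. The second observation is that the phase shifts caused by nonresonant gratings generate a cone which is dense modulo functions of $\lambda$. This allows us to cancel the uncontrolled $\theta$-dependent phase due to $V$, with a loss of amplitude that does not depend on $V$.

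Widely separated scatterers as a source of singular continuous spectrum are due to Pearson \cite{Pe78}, and the category argument follows Simon \cite{Si95}. Mirrors whose depth of reflection varies with the wave number are familiar in optics \cite{SFSK94}.

\begin{remark}
The construction gives no rate of decay for $V$. We also do not determine the generic spectral type between $\lambda_0$ and $\lambda_1$. Evenness in $y$ serves only to reduce the problem to a half-space. \hfill$\diamond$
\end{remark}

The paper is arranged as follows. Section \ref{s2} introduces the fiber operators and shows that their embedded eigenvalues can be removed by small perturbations. Section \ref{s3} computes the spectral density in the presence of widely separated layers, and Section \ref{s4} describes the three kinds of layers we use. The principal Section \ref{s5} contains the proofs of \eqref{1.5} and \eqref{1.6}. Appendix \ref{sA} contains the required facts from one-dimensional inverse scattering theory.

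As to notation, scalar products are linear in the second argument, $\bbT$ is the unit circle, and $E_H(\cdot)$ is the spectral measure of a self-adjoint operator $H$. The subscript in $C_0$ and $C_0^\infty$ indicates compact support, $\widehat w(\eta)=\int_\bbR dy\,e^{i\eta y}w(y)$, and $U^\circ$ is the interior of $U$. We abbreviate $\sigma=(\theta,\lambda)\in\bbR^{n+1}$ and $d\sigma=d^n\theta\,d\lambda$.

\section{Basic Facts on the Fiber Operators}\label{s2}

Throughout the paper all potentials are subject to the following assumption.

\begin{hypothesis}\label{h2.1}
$V$ is real-valued, bounded, continuous, $\Gamma$-periodic in $x$, and even in $y$.
\end{hypothesis}

Then $H_V$ is the direct sum of the Neumann and the Dirichlet operator on $\{y>0\}$. The two are treated alike, so we fix one of the boundary conditions. Identify $\cH=\ell^2(\Gamma^*)$ with $L^2(\bbR^n/\Gamma)$ by Fourier series, and regard $V(y)=V(\,\cdot\,,y)$ as a bounded operator in $\cH$. The half-space operator is unitarily equivalent to the direct integral, over a compact fundamental cell $\Omega$ of $\Gamma^*$, of the operators
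\begin{equation}
H_V(\theta)=-\frac{d^2}{dy^2}+\Lambda(\theta)+V(y),\quad \Lambda(\theta)=\diag\big(|\theta+m|^2\big)_{m\in\Gamma^*},
\end{equation}
in $L^2((0,\infty);\cH)$, with the chosen boundary condition at $y=0$. From now on $f$ denotes an element of $L^2((0,\infty);\cH)$ of compact support. We introduce the locally finite measure $\mu_{V,f}$ on $\bbR^{n+1}$ by
\begin{equation}
\int\chi\,d\mu_{V,f}=\int_{\bbR^n}d^n\theta\,\big(f,\chi(\theta,H_V(\theta))f\big),\quad\chi\in C_0(\bbR^{n+1}).
\end{equation}
If $V_j\to V$ locally uniformly and $\sup_j\|V_j\|_\infty<\infty$, then the fibers converge in the strong resolvent sense. By dominated convergence,
\begin{equation}
\int\chi\,d\mu_{V_j,f}\to\int\chi\,d\mu_{V,f},\quad \chi\in C_0(\bbR^{n+1}).\label{2.3}
\end{equation}
In particular, $\limsup_j\mu_{V_j,f}(K)\le\mu_{V,f}(K)$ for compact $K$.

Let $\cZ=\{\sigma\,|\,\lambda=|\theta+m|^2\text{ for some }m\in\Gamma^*\}$ be the set of thresholds. A \emph{box} is a product $U\subset\bbR^{n+1}\backslash\cZ$ of nondegenerate compact intervals. On a box the set $O=O(\sigma)$ is constant. We choose $k_m=(\lambda-|\theta+m|^2)^{1/2}$ positive for $m\in O$, and in $i(0,\infty)$ for the closed channels $m\notin O$. Then $|k_m|$ is bounded away from zero, uniformly in $m$ and $\sigma\in U$. We call $\theta$ \emph{generic} if the numbers $|\theta+m|$, $m\in\Gamma^*$, are distinct. Almost every $\theta$ is generic, and a generic $\theta$ does not belong to $\Gamma^*$.

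Consider the equation
\begin{equation}
-u''+(\Lambda(\theta)+V-\lambda)u=f.\label{2.4}
\end{equation}
Where $V$ and $f$ vanish, $u_m$ is a sum of multiples of $e^{ik_my}$ and $e^{-ik_my}$, which we call right-moving and left-moving, respectively. At either end of an interval carrying a potential, one of these terms is incoming and the other is outgoing. For $m\in O$, their \emph{amplitudes} are the coefficients of $k_m^{-1/2}e^{\pm ik_m(y-y_{\rm ref})}$, where $y_{\rm ref}$ is a reference point assigned to the interval. For $m\notin O$, the amplitudes are the values of the two terms at the end in question. The interval $[0,Y]$ in the next lemma has $y_{\rm ref}=0$.

\begin{lemma}\label{l2.2}
Suppose that $V$ and $f$ vanish for $y>Y$, and let $U$ be a box. The set $U_V$ of $\sigma\in U$ for which $\lambda$ is not an eigenvalue of $H_V(\theta)$ is relatively open. For $\sigma\in U_V$ and $b\in\cH$, there is exactly one solution $u$ of \eqref{2.4} on $[0,Y]$ which satisfies the boundary condition at $0$ and has incoming amplitude $b$. Its outgoing amplitude $a$ and the number $(f,u)$ are bounded affine functions of $b$, continuous in $\sigma$. If $b\in\bbC^O$, then
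\begin{equation}
(a_m)_{m\in O}=A+Sb,\quad \Im(f,u)=\|A\|^2+2\Re(A,Sb),\label{2.5}
\end{equation}
where $A=A(\sigma)\in\bbC^O$ and $S=S(\sigma)$ is unitary. Finally,
\begin{equation}
d\mu_{V,f}=\pi^{-1}\Im(f,u)\big|_{b=0}\,d\sigma=\pi^{-1}\|A\|^2\,d\sigma\ \text{ on }U_V.\label{2.6}
\end{equation}
\end{lemma}

\begin{proof}
Let $G_0$ be the operator in $L^2((0,Y);\cH)$ with kernel
\[
\diag\Big(\frac{i}{2k_m}\big(e^{ik_m|y-y'|}\pm e^{ik_m(y+y')}\big)\Big),
\]
the sign being dictated by the boundary condition. Its $m$th entry has norm $O(|k_m|^{-2})$ as $|m|\to\infty$, so $G_0$ is compact. It is norm continuous in $\sigma$, and remains so when $\lambda$ enters the upper half-plane. The problem for $u$ reads $(I+G_0V)u=\varphi_b+G_0f$, where $\varphi_b$ is the free solution with incoming amplitude $b$. The map $b\mapsto\varphi_b$ is bounded. If $b\in\bbC^O$, integration by parts yields the flux identity
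\begin{equation}
\Im(f,u)=\sum_{m\in O}\big(|a_m|^2-|b_m|^2\big).\label{2.7}
\end{equation}
Hence an element of $\ker(I+G_0V)$ has no outgoing amplitude in the open channels and extends to an eigenfunction. Conversely, each eigenfunction restricts to an element of this kernel. Thus $U_V$ is the set where $I+G_0V$ is invertible, which proves the first assertions.

Comparing the terms of degree two in $b$ in \eqref{2.7} shows that $S$ is unitary, and then \eqref{2.5} follows. For $\Im(\lambda)>0$, the function $(I+G_0V)^{-1}G_0f$ is the restriction of $(H_V(\theta)-\lambda)^{-1}f$ to $[0,Y]$. Stone's formula now gives \eqref{2.6}.
\end{proof}

We call $V\in\cX_c$ \emph{regular} if, for a.e.\ $\theta$, the operator $H_V(\theta)$ has no eigenvalue $\lambda\ge\min_m|\theta+m|^2$. The proof of the following lemma adapts the pseudo-Laplacian method of Colin de Verdi\`ere \cite{CdV83}.

\begin{lemma}\label{l2.3}
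The regular potentials are dense in $\cX$.
\end{lemma}

\begin{proof}
It suffices to work in the Fr\'echet space $\cX_Y$ of those $V\in\cX$ which vanish for $|y|\ge Y$. Let $O\subset\Gamma^*$ be finite and nonempty. Restrict the quadratic form of $H_V(\theta)$ to the functions with $u_m=0$ on $[Y,\infty)$ for $m\in O$, and let $K=K_O(\theta,V)$ be the associated self-adjoint operator in the closure of this set of functions. Its domain does not depend on $\theta$ or $V$, and analytic perturbation theory \cite[Ch.~VII]{Ka80} applies. Since $V$ is relatively compact, the spectrum of $K$ below $\tau_O(\theta)=\min_{m\notin O}|\theta+m|^2$ is discrete. The map $\beta u=(u_m'(Y-0))_{m\in O}$ is bounded in the graph norm of $K$.

By unique continuation, an eigenfunction of $K$ cannot vanish on an open subset of $D=(\bbR^n/\Gamma)\times(0,Y)$. Indeed, it would vanish on $D$, and then also for $y>Y$.

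Fix $\theta$ and $E<\tau_O(\theta)$. We claim that the following condition holds on an open dense subset of $\cX_Y$:
\begin{equation}
\text{all eigenvalues $\lambda\le E$ of $K$ are simple, and their eigenfunctions have $\beta u\neq0$.}\label{2.8}
\end{equation}
Openness is clear. For density, note that only finitely many eigenvalues are involved, so they can be treated one at a time.

If $u_1,u_2$ are orthonormal eigenfunctions for the same eigenvalue, then $\ol{u_1}u_2\not\equiv0$ on $D$. Hence $(u_1,Wu_2)\ne0$ for some real $W\in C_0^\infty(D)$, and the perturbation $sW$, extended evenly, splits the eigenvalue for small $s\neq0$.

Next, let $\lambda$ be a simple eigenvalue with $\beta u=0$, and fix $m\in O$. Consider the eigenvalue equation of $K$ with the inhomogeneous boundary values $v_{m'}(Y)=\delta_{m',m}$, $m'\in O$. By Green's formula, its solvability condition is $(\beta u)_m=0$. So it has a solution $v$, which we take orthogonal to $u$. Under the perturbation $sW$, the derivatives at $s=0$ satisfy $(K-\lambda)\dot u=(\dot\lambda-W)u$. Green's formula gives
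\[
(\beta\dot u)_m=-(v,(K-\lambda)\dot u)=(v,Wu).
\]
This is nonzero for a suitable $W$, because $\ol vu\not\equiv0$ on $D$. The claim follows.

By Baire's theorem, a dense set of $V\in\cX_Y$ satisfies \eqref{2.8} for all $O$, all rational $\theta$, and all rational $E<\tau_O(\theta)$. We show that such a $V$ is regular. Let $\theta_1\in\bbR^n$, and suppose that $E<\tau_O(\theta_1)$ is not an eigenvalue of $K_O(\theta_1,V)$. For $\theta$ in a ball around $\theta_1$, the part of $K$ below $E$ is represented by a real analytic Hermitian matrix $M(\theta)$, of size $N$, say, and $\beta$ by a real analytic matrix $\beta(\theta)$. No eigenvector of $M$ lies in $\ker(\beta)$ if and only if
\[
\det\bigg(\sum_{j=0}^{N-1}M^j\beta^*\beta M^j\bigg)\neq0.
\]
This holds for rational $\theta$, and hence a.e.\ in the ball. By a countable covering, for a.e.\ $\theta$ no $K_O(\theta,V)$ has an eigenfunction with eigenvalue below $\tau_O(\theta)$ and $\beta u=0$. But an eigenfunction of $H_V(\theta)$ with eigenvalue $\lambda\geq\min_m|\theta+m|^2$ is of this kind, for $O=\{m\,|\,|\theta+m|^2\le\lambda\}$.
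\end{proof}

\section{Scattering by Widely Separated Layers}\label{s3}

Fix a box $U$. A \emph{layer} is a real-valued, smooth, $\Gamma$-periodic potential $W$ supported in a compact $y$-interval, together with a reference point. Its \emph{scattering operator} is the map in $\cH\oplus\cH$ that takes the incoming amplitudes of a solution of $-u''+(\Lambda(\theta)+W-\lambda)u=0$ to the outgoing ones. It is defined whenever the equation
\begin{equation}
u=\varphi-GWu,\quad G(y,y')=\diag\Big(\frac{i}{2k_m}e^{ik_m|y-y'|}\Big),\label{3.1}
\end{equation}
is uniquely solvable on the interval, where $\varphi$ is the free solution with the given incoming amplitudes. If $\int dy\,\|W(y)\|$ is small, \eqref{3.1} is solved by iteration in the supremum norm, uniformly on $U$.

By conservation of flux, the compression of the scattering operator to $\bbC^O\oplus\bbC^O$ is unitary. We call it the \emph{scattering matrix}. Its blocks are the reflection and transmission matrices $r,t$ for incidence from the left and $r',t'$ for incidence from the right.

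\begin{hypothesis}\label{h3.1}
Let $V\in\cX_c$, let $K\subset U_V$ be compact, and let $0=y_0<y_1<\dots<y_J$. For large $T$ and $\omega\in\bbT^O$, let $W_{T,\omega}$ be the even extension of a sum of $J$ layers, arranged in this order, with reference points $Ty_j$. Assume the following, uniformly in $\sigma\in K$ and $\omega$:

$(i)$ The distances of the layers from each other and from $0$ tend to infinity with $T$.

$(ii)$ Their scattering operators are defined and bounded uniformly in $T$.

$(iii)$ The scattering matrix of the $j$th layer equals $s_j(\sigma,\omega\zeta_T(\sigma))+o(1)$ as $T\to\infty$. Here $\zeta_T\colon K\to\bbT^O$ is continuous, and $s_j$ is a continuous unitary matrix function on $K\times\bbT^O$ with blocks $r_j,t_j,r_j',t_j'$, where $t_j$ is invertible.
\end{hypothesis}

Introduce variables $z=(z_{j,m})$, $0\le j<J$, $m\in O$, with $|z_{j,m}|\le1$, and put $Z_j=\diag(z_{j,m})_{m\in O}$. Following the usual composition rule for scattering matrices \cite{Re62}, define
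\begin{equation}
X_J=0,\quad X_{j-1}=Z_{j-1}\big[r_j+t_j'X_j(I-r_j'X_j)^{-1}t_j\big]Z_{j-1},\quad 1\le j\le J.\label{3.2}
\end{equation}
One has $\|X_j\|<1$ by downward induction. Indeed, if $v\neq0$ and $w=(I-r_j'X_j)^{-1}t_jv$, then $w\neq0$, and unitarity of $s_j$ gives
\[
\|v\|^2-\|r_jv+t_j'X_jw\|^2=\|w\|^2-\|X_jw\|^2>0.
\]
With $A$ and $S$ from Lemma \ref{l2.2}, the function
\begin{equation}
\cE(\sigma,z,\zeta)=\big(A,SX_0(I-SX_0)^{-1}A\big)\label{3.3}
\end{equation}
is therefore continuous for $\sigma\in K$, $z$ in the closed polydisk, and $\zeta\in\bbT^O$. It is analytic in $z$.

Expanding the geometric series in \eqref{3.2} represents $X_0$ as a sum over paths. A path carries a factor $z_{j,m}$ each time it crosses the $j$th gap, that between $Ty_j$ and $Ty_{j+1}$, in channel $m$. It carries a matrix element of $s_j$ each time it meets the $j$th layer.

\begin{lemma}\label{l3.2}
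Assume Hypothesis \ref{h3.1}, and put $(z_T)_{j,m}=e^{iT(y_{j+1}-y_j)k_m}$. For large $T$ the measure $\mu_{V+W_{T,\omega},f}$ is absolutely continuous on $K$, with density
\begin{equation}
\pi^{-1}\big[\|A\|^2+2\Re\cE(\sigma,z_T,\omega\zeta_T)\big]+o(1),\label{3.4}
\end{equation}
uniformly in $\sigma\in K$ and $\omega$.
\end{lemma}

\begin{proof}
Consider \eqref{2.4} for $V+W_{T,\omega}$, with no incoming amplitude beyond the last layer. Collect the outgoing amplitudes of $[0,Y]$ and of all layers in a vector $\mathbf a$. The equation is equivalent to
\[
\mathbf a=\mathbf S\mathbf Z\mathbf a+\mathbf a_0.
\]
Here $\mathbf S$ is the direct sum of the scattering operators, including the linear part of the map $b\mapsto a$ in Lemma \ref{l2.2}. The operator $\mathbf Z$ describes free propagation across the gaps, and $\mathbf a_0$ is the contribution of $f$.

Let $\mathbf P$ be the projection onto the open channels. By $(i)$, $\mathbf Z=\mathbf P\mathbf Z\mathbf P+o(1)$ in norm. The operator $I-\mathbf S\mathbf P\mathbf Z\mathbf P$ is block triangular, with diagonal blocks $I-\mathbf P\mathbf S\mathbf P\mathbf Z\mathbf P$ and $I$. Its off-diagonal block is uniformly bounded by $(ii)$. By $(iii)$, the first diagonal block differs by $o(1)$ from the finite matrix built from $S$, the $s_j$, and the $Z_j$.

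Eliminating unknowns from right to left by \eqref{3.2} reduces this finite system to $a=A+Sb$, $b=X_0a$. It is thus uniquely solvable for all $(\sigma,z,\zeta)$, and its inverse is uniformly bounded by compactness. Hence $I-\mathbf S\mathbf Z$ is invertible for large $T$, so that $K\subset U_{V+W_{T,\omega}}$. The amplitude incident on $[0,Y]$ is $X_0(I-SX_0)^{-1}A+o(1)$. Now \eqref{3.4} follows from \eqref{2.5} for $V$ and \eqref{2.6} for $V+W_{T,\omega}$.
\end{proof}

\begin{lemma}\label{l3.3}
In addition to Hypothesis \ref{h3.1}, suppose that $y_1,\dots,y_J$ are rationally independent. Let $\alpha\neq0$ be a multi-index with nonnegative entries, let $N\in\bbZ^O$, and let $\cE_{\alpha,N}(\sigma)$ be the coefficient of $z^\alpha\zeta^N$ in $\cE$. Then, for $\psi\in C(K)$,
\begin{equation}
\lim_{T\to\infty}\int_{\bbT^O}d\omega\,\omega^{-N}\int_K\psi\,z_T^{-\alpha}\zeta_T^{-N}\,d\mu_{V+W_{T,\omega},f}
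=\frac1\pi\int_Kd\sigma\,\psi\,\cE_{\alpha,N},\label{3.5}
\end{equation}
where $d\omega$ is normalized Haar measure.
\end{lemma}

\begin{proof}
The Fourier coefficient of $\|A\|^2+\cE+\ol\cE$ at $(\alpha,N)$ is $\cE_{\alpha,N}$, since $\cE$ is analytic in $z$. By Lemma \ref{l3.2} and uniform approximation by Fej\'er means, it suffices to show that a term $c(\sigma)z^{\alpha'}\zeta^{N'}$ with $c\in C(K)$ and $(\alpha',N')\ne(\alpha,N)$ contributes nothing to the limit.

If $N'\neq N$, its $\omega$-integral vanishes. If $N'=N$, one is left with $\int_Kd\sigma\,\psi c\,e^{iT\Phi}$, where $\Phi=\sum_{m\in O}c_mk_m$ and, by rational independence, not all of the constants $c_m$ are zero. For generic $\theta$ the functions $\lambda\mapsto k_m$ have distinct branch points. So $\Phi$ is a nonconstant real analytic function on $U$, and its gradient is nonzero a.e. The integral therefore tends to zero by the Riemann--Lebesgue lemma.
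\end{proof}

\section{Some Facts on Gratings, Slabs, and Mirrors}\label{s4}

We keep the box $U$ fixed and describe three kinds of layers. The first two have their center as reference point, so their scattering operators do not depend on their position.

\subsection{Gratings}
A grating mixes the open channels. Let $0\le w\in C_0^\infty(\bbR)$ be even and nonzero, with support so small that $\widehat w(\eta)>0$ whenever $|\eta|\le2\max_U\lambda^{1/2}$. For $s>0$ and $x_0\in\bbR^n$, put
\begin{equation}
W(x,y)=s\,w(y)\sum_{g\in O-O}e^{ig\cdot(x+x_0)}.\label{4.1}
\end{equation}
Given positive integers $N=(N_m)_{m\in O}$ with sum $L$, we form from the scattering matrix of \eqref{4.1} the numbers
\begin{equation}
\kappa_{m',m}=\sum t'_{m',m_L}\,r'_{m_L,m_{L-1}}\cdots r'_{m_2,m_1}\,t_{m_1,m},\quad m,m'\in O.\label{4.2}
\end{equation}
The sum extends over all sequences $(m_1,\dots,m_L)$ in $O$ in which each channel occurs as often as prescribed by $N$.

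\begin{lemma}\label{l4.1}
If $s$ is sufficiently small, no $\kappa_{m',m}$ vanishes anywhere on $U$. Moreover, $\kappa_{m',m}$ depends on $x_0$ only through the factor $e^{i(m'-m)\cdot x_0}$.
\end{lemma}

\begin{proof}
A translation conjugates all four blocks by $\diag(e^{im\cdot x_0})$, which proves the second claim. Let $x_0=0$. Iteration of \eqref{3.1} shows that $t$ and $t'$ are of the form $I-isB^-+O(s^2)$, and that $r'=-isB^++O(s^2)$, where
\[
B^\pm_{m',m}=\frac{\widehat w(k_m\pm k_{m'})}{2(k_mk_{m'})^{1/2}}>0.
\]
Hence each term in \eqref{4.2} equals $(-is)^p(c(\sigma)+O(s))$ for some $p$ and some positive continuous function $c$. The terms with the least $p$ cannot cancel.
\end{proof}

\subsection{Slabs}
A slab shifts the phase of a wave with almost no loss. Fix $m_*\in O$, and write
\[
p=(\xi,k)=(\theta+m_*,k_{m_*}),\quad\text{so that }|p|^2=\lambda.
\]
The map $\sigma\mapsto p$ is injective on $U$. A \emph{slab} is a layer $W=2\cos(g\cdot x)w(y)$, where $w\in C_0^\infty(\bbR)$ is real and even, and $g\in\Gamma^*$ satisfies $|g|>2\max_U|p|$. For such $g$ and $q=(g,\eta)$, $\eta\in\bbR$, put
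\begin{equation}
F_q(p)=\sum_{\pm,\pm}\frac1{|q|^2+2(\pm g\cdot\xi\pm\eta k)},\quad
F_W(p)=\frac1{4\pi}\int_\bbR d\eta\,|\widehat w(\eta)|^2F_{(g,\eta)}(p).\label{4.3}
\end{equation}

\begin{lemma}\label{l4.2}
If $W$ is a slab, then the scattering matrix of $sW$ satisfies
\begin{equation}
t_{m_*,m_*}t'_{m_*,m_*}=1+is^2k^{-1}F_W(p)+O(s^3)\quad\text{as }s\to0,\label{4.4}
\end{equation}
uniformly on $U$.
\end{lemma}

\begin{proof}
The first-order term in $t_{m_*,m_*}$ vanishes, because $W$ has mean zero in $x$. The second-order term involves only the closed channels $m_*\pm g$. By Plancherel's theorem it equals
\[
\frac{is^2}{2k}\sum_\pm\frac1{2\pi}\int_\bbR d\eta\,\frac{|\widehat w(\eta)|^2}{(k+\eta)^2+|\xi\pm g|^2-\lambda}=\frac{is^2}{2k}F_W(p),
\]
where we used that $|\widehat w|$ is even. Finally, $t'=t$, since $w$ is even.
\end{proof}

Only positive multiples of the functions $F_W$ are at our disposal. The next result shows that this is no restriction modulo functions of the energy.

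\begin{lemma}\label{l4.3}
Suppose that $\xi$ stays in an open half-space bounded by a hyperplane through $0$ as $\sigma$ ranges over $U$. Then the functions
\begin{equation}
F_{W_1}+\dots+F_{W_\nu}+Q(\lambda),\label{4.5}
\end{equation}
with slabs $W_1,\dots,W_\nu$, $\nu\in\bbN$, and real polynomials $Q$, are dense in $C(U;\bbR)$.
\end{lemma}

\begin{proof}
These functions form a convex cone. Its closure contains every $F_q$, because $|\widehat w|^2d\eta/(4\pi)$ can be made a probability measure concentrated near two given points $\pm\eta$. Suppose that the cone is not dense. By the Hahn--Banach theorem there is a real measure $\beta\ne0$ on $U$ with
\[
\int F_q\,d\beta\ge0\ \text{ for all $q$ as in \eqref{4.3}},\qquad\int|p|^{2j}\,d\beta=0,\quad j\ge0.
\]
Regard $\beta$ as a measure in the variable $p$, and let $\wti\beta$ be the sum of its images under the four maps $(\xi,k)\mapsto(\pm\xi,\pm k)$. These images have disjoint supports, so $\wti\beta\neq0$. Consider the moments
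\[
M_j(e)=\int(p\cdot e)^j\,d\wti\beta(p),\quad e\in\bbR^{n+1},\ |e|=1.
\]
They do not all vanish identically, since powers of linear forms span the polynomials. Let $j_0$ be the least index with $M_{j_0}\not\equiv0$. It is even, by symmetry. One has
\[
0\le\int F_q\,d\beta=\int\frac{d\wti\beta(p)}{|q|^2+2p\cdot q}=\sum_{j\ge j_0}(-2)^j|q|^{-2-j}M_j(q/|q|).
\]
Every unit vector is a limit of directions $q/|q|$ with $q\in\Gamma^*\times\bbR$ and $|g|\to\infty$. Hence $M_{j_0}\ge0$. But the mean of $M_{j_0}$ over the unit sphere is a multiple of $\int|p|^{j_0}d\beta=0$. Thus $M_{j_0}\equiv0$, a contradiction.
\end{proof}

\subsection{Mirrors}
A mirror depends on $y$ only, so its scattering operator is diagonal in the channels. Let $I\subset(0,\infty)$ be a compact interval, let $R_0\in C_0^\infty(I^\circ)$ with $|R_0|\le1/2$, and let $\Theta$ be a real polynomial. Let $t(\cdot)$ be the function \eqref{A.1} associated with $R_0$. It is smooth, depends only on $|R_0|$, and satisfies $|t|^2=1-|R_0|^2$.

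\begin{lemma}\label{l4.4}
Let $r\in\bbN$ and $\varepsilon>0$. There is a $\varrho\in(0,1/2]$, depending only on $r,\varepsilon,I$, and $U$, such that the following holds if $|R_0|\le\varrho$. Let $\cY$ be a bounded open interval containing $\frac12\Theta'(\supp R_0)$, and let $y_*\in\cY$. For large $T$ and $\omega\in\bbT$ there is a mirror supported in $T\cY$, with $C^r$-norm at most $\varepsilon$, whose scattering operator is bounded uniformly in $T$, $\omega$, and $\sigma\in U$. For the reference point $Ty_*$, its coefficients $r,t,r',t'$ in an open channel with wave number $k$ are, up to a uniform $o(1)$,
\begin{equation}
R_0\zeta,\quad t,\quad-\ol{R_0\zeta}\;t/\ol t,\quad t,\qquad\text{where }\zeta=\omega e^{iT(\Theta(k)-2y_*k)}.\label{4.6}
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the potential of Theorem \ref{tA.1} for $R=\omega R_0e^{iT\Theta}$. We take $\phi(y/T)q(y)$, where $\phi\in C_0^\infty(\cY)$, $0\le\phi\le1$, equals $1$ on an open interval $\cY'\supset\frac12\Theta'(\supp R_0)$. The bound on the $C^r$-norm follows from Lemma \ref{lA.2}\,$(i)$.

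In an open channel, consider transfer matrices acting on the coefficients of $e^{\pm iky}$. That of $q$ across $\bbR$ is bounded, since $|R|\le1/2$. By Lemma \ref{lA.2}\,$(ii)$, those of $q$ and of its truncation across either component of $\bbR\backslash T\cY'$ are $I+o(1)$. So truncation changes the scattering coefficients by $o(1)$, and shifting the reference point gives \eqref{4.6}.

In a closed channel, the operator $GW$ in \eqref{3.1} has norm at most $\|q\|_\infty|k_m|^{-2}$ with respect to the supremum norm. This is at most $1/2$ for small $\varrho$, which gives the uniform bound.
\end{proof}

\section{The Spectral Type of Partially Periodic Schr\"odinger Operators}\label{s5}

\subsection{The case of high energies}
We start with the identity \eqref{1.7}.

\begin{lemma}\label{l5.1}
Let $\sigma_*=(\theta_*,\lambda_*)\notin\cZ$ with $\lambda_*>\lambda_1$, and put $O=O(\sigma_*)$. There are real polynomials $P_m$, $m\in O$, of degree at most two, such that \eqref{1.7} holds identically in $\sigma$, and $P_m'(k_m^2)>0$ at $\sigma_*$ for all $m\in O$. Moreover, $P_{m_*}''>0$ for some $m_*\in O$.
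\end{lemma}

\begin{proof}
Take $m_0$ from \eqref{1.4} and put $\xi_0=\theta+m_0$. Since $k_{m_0\pm g}^2=k_{m_0}^2-|g|^2\mp2\xi_0\cdot g$, one has
\[
8(\xi_0\cdot g)^2=k_{m_0+g}^4+k_{m_0-g}^4-2\big(k_{m_0}^2-|g|^2\big)^2,\quad g\in\cG.
\]
The left-hand sides span the quadratic forms in $\xi_0$, and $\lambda=k_{m_0}^2+|\xi_0|^2$. This gives \eqref{1.7} for some polynomials $P_m$ of degree at most two. Differentiating it, one finds that the numbers $c_m=P_m'(k_m^2(\sigma_*))$ satisfy
\[
\sum_{m\in O}c_m=1,\quad\sum_{m\in O}c_m(\theta_*+m)=0.
\]
By \eqref{1.3}, these equations also have a solution $(\wti c_m)$ with all $\wti c_m>0$. The differences $d_m=\wti c_m-c_m$ satisfy $\sum_m d_m=0$ and $\sum_m d_mm=0$, so $\sum_md_mk_m^2$ is constant. Add $d_mk_m^2$ to $P_m(k_m^2)$ and adjust one constant term. Then \eqref{1.7} is preserved, and the derivatives at $\sigma_*$ become $\wti c_m$.

Finally, let $\theta$ move along a line while $\lambda-|\theta|^2$ is kept fixed. Each $k_m^2$ is then an affine function of the parameter, whereas $\lambda$ is strictly convex. Hence some $P_{m_*}''$ is positive.
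\end{proof}

Suppose in addition that $\theta_*$ is generic. Choose positive integers $N=(N_m)_{m\in O}$ with $N_{m_*}=1$, such that the positive numbers $k_mP_m'(k_m^2)/N_m$, evaluated at $\sigma_*$, are distinct, and the one with $m=m_*$ is the largest. For $m_+,m_-\in O$ and $y_1>0$, put $n_m=\delta_{m,m_+}+\delta_{m,m_-}$ and
\begin{equation}
\Theta_m(k)=2y_1k+N_m^{-1}\big[P_m(k^2)-n_my_1k\big].
\end{equation}
Then \eqref{1.7} takes the form
\begin{equation}
y_1(k_{m_+}+k_{m_-})+\sum_{m\in O}N_m\big[\Theta_m(k_m)-2y_1k_m\big]=\lambda.\label{5.2}
\end{equation}
As $y_1\downarrow0$, one has $\frac12\Theta_m'(k)\to kP_m'(k^2)/N_m$. We can therefore fix first $y_1$, then compact intervals $I_m\subset(0,\infty)$, and then a box $U$ with $\sigma_*\in U^\circ$, such that for every choice of $m_\pm$:
\begin{itemize}
\item[(a)] The $I_m$ are pairwise disjoint, and $k_m(U)\subset I_m^\circ$.
\item[(b)] The intervals $\frac12\Theta_m'(I_m)$ are pairwise disjoint subsets of $(y_1,\infty)$, and the one with $m=m_*$ lies farthest to the right.
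\item[(c)] $\Theta_{m_*}''>0$ on $I_{m_*}$, and the hypothesis of Lemma \ref{l4.3} holds for $m_*$.
\end{itemize}
A box obtained in this way is called \emph{admissible}.

The next theorem is the main step. It is essential that its constant $c$ does not depend on $V$ or $\chi$.

\begin{theorem}\label{t5.2}
Let $U$ be admissible, $r\in\bbN$, and $\varepsilon>0$. There is a $c>0$ with the following property. Given $f$, a regular $V\in\cX_c$, $0\le\chi\in C_0(U^\circ)$, and $\delta>0$, there exist $W\in\cX_c$ and a continuous $h\colon\bbR\to\bbT$ such that $\|W\|_{C^r}\le\varepsilon$, $W=0$ for $|y|\le1/\delta$, and
\begin{equation}
\sup_{|\lambda|\le1/\delta}\bigg|\int_0^\lambda d\lambda'\,h(\lambda')\bigg|<\delta,\qquad
\bigg|\int h(\lambda)\chi\,d\mu_{V+W,f}\bigg|>c\int\chi\,d\mu_{V+W,f}-\delta.\label{5.3}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. The constant.} Fix a grating \eqref{4.1} of $C^r$-norm at most $\varepsilon$, with $s$ so small that Lemma \ref{l4.1} applies and $t$ is invertible. Let $\kappa_0>0$ be the minimum of all $|\kappa_{m',m}|$ on $U$. Fix $\varrho$ such that Lemma \ref{l4.4} applies to each $I_m$. With $L=\sum_mN_m$, put
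\[
c=\kappa_0\varrho^L/\big(2|O|^2\big).
\]

Since $V$ is regular, $\mu_{V,f}(U\backslash U_V)=0$. Hence we may write $\chi=\chi_1+\chi_2$ with continuous $\chi_1,\chi_2\geq0$, such that $K=\supp\chi_1\subset U_V$ and
\begin{equation}
(1+c)\int\chi_2\,d\mu_{V,f}<\delta/2.\label{5.4}
\end{equation}
Let $A$ and $S$ be as in Lemma \ref{l2.2}, and put $\wti A=S^*A$. Since $\sum_{m,m'}|A_m||\wti A_{m'}|\ge\|A\|^2$, formula \eqref{2.6} provides $m_\pm\in O$ with
\begin{equation}
\int d\sigma\,\chi_1|A_{m_+}||\wti A_{m_-}|\ge\pi|O|^{-2}\int\chi_1\,d\mu_{V,f}.\label{5.5}
\end{equation}
This choice determines the polynomials $\Theta_m$.

\smallskip
\emph{Step 2. The inner layers.} The first layer is the grating, centered at $Ty_1$. Let
\[
\rho_0=\sum_{(m',m)}\ol{\wti A_{m'}}\,\kappa_{m',m}A_m,
\]
where the sum extends over the one or two distinct pairs $(m_-,m_+)$ and $(m_+,m_-)$. If there are two terms, Lemma \ref{l4.1} allows us to reverse their relative sign by changing $x_0$. Since $|u+v|+|u-v|\ge2|u|$, we can choose $x_0$ such that
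\begin{equation}
\int d\sigma\,\chi_1|\rho_0|\ge\kappa_0\int d\sigma\,\chi_1|A_{m_+}||\wti A_{m_-}|.\label{5.6}
\end{equation}

Next, for each $m\neq m_*$ we place a mirror from Lemma \ref{l4.4}, with $\Theta=\Theta_m$ and $\omega=\omega_m$. Its profile $R_0\in C_0^\infty(I_m^\circ)$ satisfies $0\le R_0\le\varrho$ and equals $\varrho$ on $k_m(U)$. By (b), the intervals $\cY$ of these mirrors can be taken with disjoint closures, lying strictly between $y_1$ and $\frac12\Theta_{m_*}'(I_{m_*})$. By (a), the limiting scattering matrix \eqref{4.6} of each mirror reflects only its own channel, and it transmits the other open channels with factors of modulus one.

For $m\ne m_*$, let $D_m$ be $\varrho$ times the product of $t(k_m)^2$ over the mirrors to the left of the mirror for $m$. Let $D_{m_*}$ be the product of $t(k_{m_*})^2$ over all the mirrors placed so far. Put
\begin{equation}
\rho=\rho_0\prod_{m\in O}D_m^{N_m}\in C(K),\quad\text{so that }|\rho|=\varrho^{L-1}|\rho_0|.\label{5.7}
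\end{equation}

\smallskip
\emph{Step 3. The outer layers.} Write $k=k_{m_*}$. Approximating $-\arg(\rho)$ in measure, choose $\phi\in C(U;\bbR)$ with
\begin{equation}
\Re\int d\sigma\,\chi_1\rho e^{i\phi}\ge\frac34\int d\sigma\,\chi_1|\rho|.\label{5.8}
\end{equation}
We now make four choices, in the order stated.

First, by Lemma \ref{l4.3}, choose slabs $W_1,\dots,W_\nu$ and a real polynomial $Q$ such that $F+Q(\lambda)$ is uniformly close to $\phi$, where $F=F_{W_1}+\dots+F_{W_\nu}$.

Second, divide $I_{m_*}$ into consecutive closed intervals $J_1,\dots,J_M$ with midpoints $\gamma_1<\dots<\gamma_M$. Take them so short that $\gamma_lk^{-1}F$ is uniformly close to $F$ whenever $k\in J_l$. Put $\gamma_0=0$.

Third, choose $\varrho_l\in C_0^\infty(J_l^\circ)$ with $0\le\varrho_l\le\varrho$, such that $\sum_l\varrho_l=\varrho$ on $I_{m_*}$ outside a set of small measure. Let $t^{(l)}$ be the function \eqref{A.1} for $\varrho_l$. The $l$th \emph{outer mirror} has $\Theta=\Theta_{m_*}$, $\omega=\omega_{m_*}$, and the profile
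\begin{equation}
R_0=\varrho_l\prod_{l'<l}\big(t^{(l')}\big)^{-2}.\label{5.9}
\end{equation}
This profile has modulus $\varrho_l$, so the corresponding transmission coefficient is $t^{(l)}$. By (c), the intervals $\frac12\Theta_{m_*}'(J_l^\circ)$ are disjoint and ordered from left to right. We take the interval $\cY$ of the $l$th outer mirror relatively compact in the $l$th of them.

Fourth, let $n_0\in\bbN$ be large. Between the $l$th outer mirror and the mirror preceding it, insert $n_0$ copies of each of the slabs
\[
\big[(\gamma_l-\gamma_{l-1})/n_0\big]^{1/2}W_1,\ \dots,\ \big[(\gamma_l-\gamma_{l-1})/n_0\big]^{1/2}W_\nu,
\]
centered at distinct points $Ty_j$. For large $n_0$ they have $C^r$-norm at most $\varepsilon$ and invertible transmission matrices. Let $\Pi_l$ be the product of $t_{m_*,m_*}t'_{m_*,m_*}$ over all slabs to the left of the $l$th outer mirror. By \eqref{4.4}, $\Pi_l\to\exp(i\gamma_lk^{-1}F)$ uniformly on $U$ as $n_0\to\infty$.

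By these choices, $e^{iQ(\lambda)}\sum_l\varrho_l(k)\Pi_l$ can be made arbitrarily close to $\varrho e^{i\phi}$ in $L^1(U)$. In view of \eqref{5.5}--\eqref{5.8}, we may thus arrange that
\begin{equation}
\frac1\pi\bigg|\int d\sigma\,\chi_1\rho\,e^{iQ}\sum_{l=1}^M\varrho_l\Pi_l\bigg|\ge\frac{\varrho}{2\pi}\int d\sigma\,\chi_1|\rho|\ge c\int\chi_1\,d\mu_{V,f}.\label{5.10}
\end{equation}

The number $J$ of layers is now fixed, independently of $T$. Each of $y_2,\dots,y_J$ may be varied in an open interval, so we can make $y_1,\dots,y_J$ rationally independent. Let $W_{T,\omega}$ be the even extension of the sum of all layers. For large $T$ their supports are disjoint, and hence $\|W_{T,\omega}\|_{C^r}\le\varepsilon$.

\smallskip
\emph{Step 4. The relevant coefficient.} Fix $l$, and let $K_l=\{\sigma\in K\,|\,k\in J_l\}$. For $m\neq m_*$, let $j(m)$ be the index of the mirror for $m$, and let $j(m_*)$ be the index of the $l$th outer mirror. On $K_l$ the profiles of the other outer mirrors vanish in all open channels. Thus Hypothesis \ref{h3.1} holds on $K_l$ with
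\[
(\zeta_T)_m=\exp\big(iT[\Theta_m(k_m)-2y_{j(m)}k_m]\big).
\]
Define $\alpha$ by $\alpha_{0,m}=n_m$, by $\alpha_{j,m}=2N_m$ for $1\le j<j(m)$, and by $\alpha_{j,m}=0$ for $j\ge j(m)$. By \eqref{5.2},
\begin{equation}
z_T^\alpha\zeta_T^N=e^{iT\lambda}\ \text{ on }K_l.\label{5.11}
\end{equation}
We claim that
\begin{equation}
\cE_{\alpha,N}=\rho\,\varrho_l(k)\,\Pi_l\ \text{ on }K_l.\label{5.12}
\end{equation}

The part of \eqref{3.3} of degree two in the variables $z_{0,m}$ is $(\wti A,X_0A)$. The factor $z_{0,m_+}z_{0,m_-}$ selects the entries of $X_0$ which occur in $\rho_0$. Consider a path contributing to $z^\alpha$ in one of these entries. It is transmitted by the grating, makes a number of excursions to the right of it, with a reflection at the grating between consecutive excursions, and is finally transmitted back.

An excursion which starts in a channel $m\neq m_*$ passes the other inner mirrors without reflection or change of channel. It cannot pass its own mirror, because $\alpha_{j(m),m}=0$. It therefore returns directly, with the weight $D_m\zeta_m$. Since $\alpha_{1,m}=2N_m$, there are exactly $N_m$ such excursions.

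An excursion which starts in the channel $m_*$ stays in that channel. Indeed, the inner mirrors are diagonal, and $\alpha$ allows no other channel beyond them. Since $\alpha_{j,m_*}=2$ for $1\le j<j(m_*)$, there is exactly one such excursion. It goes straight to the $l$th outer mirror and straight back. By \eqref{5.9}, its weight is $D_{m_*}\varrho_l\Pi_l\zeta_{m_*}$.

The excursions may occur in any order, and the sum over the orders is \eqref{4.2}. This proves \eqref{5.12}.

\smallskip
\emph{Step 5. Conclusion.} Put $h_T(\lambda)=e^{-iT\lambda+iQ(\lambda)}$. Apply Lemma \ref{l3.3} on each $K_l$, with $\psi=\chi_1e^{iQ}$, and sum over $l$. The sets $K_l$ cover $K$ and overlap only in sets of Lebesgue measure zero. By \eqref{5.10}--\eqref{5.12}, there are $\omega_T\in\bbT^O$ such that $V_T=V+W_{T,\omega_T}$ satisfies
\[
\liminf_{T\to\infty}\bigg|\int h_T\chi_1\,d\mu_{V_T,f}\bigg|\ge c\int\chi_1\,d\mu_{V,f}.
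\]
The support of $V_T-V$ recedes to infinity, so \eqref{2.3} applies to $\chi$ and $\chi_2$. Together with \eqref{5.4}, this gives the second inequality in \eqref{5.3} for large $T$. The first one holds for large $T$ by an integration by parts.
\end{proof}

By the \emph{marginal} of a finite measure on $\bbR^{n+1}$ we mean its image under $\sigma\mapsto\lambda$. Since $c$ depends on $\varepsilon$, we first produce a singular marginal with a perturbation that is small but need not decay.

Let $\cB$ be the set of $W\in C^r(\bbR^{n+1})$ which satisfy Hypothesis \ref{h2.1} and $\|W\|_{C^r}\le\varepsilon$. We equip it with the topology of $C^r$-convergence on compact sets, in which it is completely metrizable. The elements of $\cX_c$ with $\|W\|_{C^r}<\varepsilon$ are dense in $\cB$. To see this, multiply by a constant slightly less than one, mollify, and apply a slowly varying cutoff in $y$.

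\begin{lemma}\label{l5.3}
Let $U$ be admissible, and let $V_0\in\cX_c$ and $f$ be given. There is a $W\in\cB$ such that the restriction of $\mu_{V_0+W,f}$ to $U^\circ$ has a singular marginal.
\end{lemma}

\begin{proof}
Let $c$ be as in Theorem \ref{t5.2}. For $0\le\chi\in C_0(U^\circ)$ and $\delta>0$, let $\cB_{\chi,\delta}$ be the set of $W\in\cB$ for which \eqref{5.3}, with $V=V_0$, holds for some continuous $h\colon\bbR\to\bbT$. This set is open by \eqref{2.3}.

It is also dense. By Lemma \ref{l2.3}, the $W_0\in\cX_c\cap\cB$ for which $V_0+W_0$ is regular are dense in $\cB$. Apply Theorem \ref{t5.2} to $V_0+W_0$, with a parameter $\delta'<\delta$ that tends to zero. The resulting perturbation $W$ is supported beyond the support of $W_0$, so $W_0+W\in\cB_{\chi,\delta}$, and $W_0+W\to W_0$ in $\cB$.

Choose a countable family of functions $\chi$ which is uniformly dense in the nonnegative part of $C_0(U^\circ)$. By Baire's theorem, some $W$ lies in $\cB_{\chi,1/j}$ for all these $\chi$ and all $j\in\bbN$. Let $\mu$ be the restriction of $\mu_{V_0+W,f}$ to $U^\circ$. For each $\chi$ in the family there are unimodular functions $h_j$ with
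\begin{equation}
\liminf_{j\to\infty}\bigg|\int h_j\chi\,d\mu\bigg|\ge c\int\chi\,d\mu.\label{5.13}
\end{equation}
By the first inequality in \eqref{5.3}, $h_j\to0$ in the weak$^*$ topology of $L^\infty(\bbR)$.

Let $\Sigma$ be a Lebesgue null set carrying the singular part of the marginal of $\mu$, and let $\chi_0$ be the indicator function of $\{\sigma\in U^\circ\,|\,\lambda\notin\Sigma\}$. The marginal of $\chi_0\,d\mu$ is absolutely continuous, so $\int h_j\chi_0\,d\mu\to0$. Hence \eqref{5.13} gives
\[
c\int\chi\,d\mu\le\|\chi-\chi_0\|_{L^1(\mu)}.
\]
Letting $\chi\to\chi_0$ in $L^1(\mu)$, one obtains $\int\chi_0\,d\mu=0$.
\end{proof}

We can now prove our principal result.

\begin{theorem}\label{t5.4}
There is a dense $G_\delta$ subset of $\cX$ such that for each $V$ in it, the spectrum of $H_V$ contains $[0,\infty)$ and is purely singular continuous in $(\lambda_1,\infty)$.
\end{theorem}

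\begin{proof}
For every $V\in\cX$, Weyl sequences supported at large $y$ show that $[0,\infty)\subseteq\sigma(H_V)$. It suffices to treat each of the two boundary conditions separately. Let $f$ range over a countable dense set of compactly supported elements of $L^2((0,\infty);\cH)$. We show that each of the following three properties holds on a dense $G_\delta$ subset of $\cX$.

\smallskip
$(i)$ \emph{For a given admissible $U$, the restriction of $\mu_{V,f}$ to $U^\circ$ has a singular marginal.}

Let $\chi$ be continuous, positive on $U^\circ$, and zero elsewhere. Property $(i)$ holds if and only if for every $j\in\bbN$ there is a $\phi\in C_0(\bbR)$, $0\le\phi\le1$, with
\begin{equation}
\int_\bbR d\lambda\,\phi(\lambda)+\int(1-\phi(\lambda))\chi\,d\mu_{V,f}<1/j.\label{5.14}
\end{equation}
For fixed $j$ this condition defines an open subset of $\cX$, by \eqref{2.3}. To see that it is dense, let $V_0\in\cX_c$, $r\in\bbN$, and $\varepsilon>0$. The potential $V_0+W$ of Lemma \ref{l5.3} satisfies \eqref{5.14} for some $\phi$. By \eqref{2.3}, so does $V_0+W'$ whenever $W'\in\cX_c\cap\cB$ is sufficiently close to $W$ in $\cB$. Since $\|W'\|_{C^r}\le\varepsilon$, density follows.

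\smallskip
$(ii)$ $\mu_{V,f}(\cZ)=0$.

For $j\in\bbN$, the condition $\mu_{V,f}(\cZ\cap\{|\sigma|\le j\})<1/j$ is open by \eqref{2.3}. It holds for all regular $V$, and these are dense by Lemma \ref{l2.3}.

\smallskip
$(iii)$ $\mu_{V,f}(\Omega\times\{\lambda\})=0$ \emph{for all} $\lambda\ge\lambda_1$.

For $j\in\bbN$, consider the condition that $\mu_{V,f}(\Omega\times\{\lambda\})<1/j$ for all $\lambda\in[\lambda_1,\lambda_1+j]$. It is open by \eqref{2.3} and compactness. It holds for all regular $V$, because $\lambda_1\ge\min_m|\theta+m|^2$ for every $\theta$.

\smallskip
The set of $\sigma\notin\cZ$ with $\lambda>\lambda_1$ and $\theta$ generic is covered by the interiors of countably many admissible boxes. Let $V$ satisfy $(i)$--$(iii)$ for these boxes and all $f$ in our countable set. The nongeneric $\theta$ carry no $\mu_{V,f}$-mass. By $(i)$ and $(ii)$, there is thus a single Lebesgue null set $\Sigma$ such that
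\[
E_{H_V(\theta)}\big((\lambda_1,\infty)\backslash\Sigma\big)=0\ \text{ for a.e.\ }\theta\in\Omega.
\]
By $(iii)$, for each $\lambda>\lambda_1$ one has $E_{H_V(\theta)}(\{\lambda\})=0$ for a.e.\ $\theta\in\Omega$. Hence the direct integral has neither absolutely continuous spectrum nor eigenvalues in $(\lambda_1,\infty)$.
\end{proof}

\subsection{The case of low energies}
We use Mourre's theorem \cite{Mo81} in the following form. Suppose that a strongly continuous unitary group $(U_s)_{s\in\bbR}$ preserves the domain of a self-adjoint operator $H$, and that $U_sHU_s^{-1}$ is twice continuously differentiable as a bounded operator on that domain. Let $H'$ be the derivative at $s=0$. If $E_H(I)H'E_H(I)\ge cE_H(I)$ for an open interval $I$ and some $c>0$, then $H$ is purely absolutely continuous in $I$. As in \cite{GN98}, the group will act on the quasimomentum.

\begin{theorem}\label{t5.5}
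For every $V\in\cX$ one has $[0,\lambda_0]\subseteq\sigma_{ac}(H_V)$.
\end{theorem}

\begin{proof}
The operator $V$ is relatively compact with respect to the free fiber $H_0(\theta)$. In particular, the essential spectrum of $H_V(\theta)$ is $[\min_m|\theta+m|^2,\infty)$. Consider those $\lambda_*$ for which there is a $\theta_*\neq0$ such that
\[
|\theta_*|^2<\lambda_*<\min_{m\neq0}|\theta_*+m|^2
\]
and $\lambda_*$ is not an eigenvalue of $H_V(\theta_*)$. They are dense in $[0,\lambda_0]$, so it suffices to show that each of them lies in $\sigma_{ac}(H_V)$.

Put $e=\theta_*/|\theta_*|$ and $v(\theta)=\diag(2e\cdot(\theta+m))$. If $\psi\in C_0^\infty(\bbR)$ is supported near $\lambda_*$, then $(v(\theta_*)-2|\theta_*|)\psi(H_0(\theta_*))=0$. Hence
\[
\psi(H_V(\theta))\big(v(\theta)-2|\theta_*|\big)\psi(H_V(\theta))
\]
is compact for $\theta=\theta_*$. Since $\lambda_*$ is not an eigenvalue, its norm is less than $|\theta_*|$ for a suitable $\psi$ that equals $1$ on an open interval $I\ni\lambda_*$. By norm continuity, this persists for $\theta$ near $\theta_*$. For such $\theta$,
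\begin{equation}
E_{H_V(\theta)}(I)\,v(\theta)\,E_{H_V(\theta)}(I)\ge|\theta_*|E_{H_V(\theta)}(I).\label{5.15}
\end{equation}

Let $\delta>0$ be small. Choose a smooth function $\beta$ with $0\le\beta'\le1$, $\beta(s)=s$ for $|s|\le\delta$, and $\beta'(s)=0$ for $|s|\ge2\delta$. For $\theta$ near $\theta_*$, put
\[
H=\int^\oplus_\bbR ds\,\big[H_V(\theta+\beta(s)e)+s-\beta(s)\big].
\]
Translations in $s$ satisfy the regularity assumptions of Mourre's theorem, and $H'$ has the fibers $\beta'(s)v(\theta+\beta(s)e)+1-\beta'(s)$. Where $\beta'\neq0$, one has $|s-\beta(s)|\le\delta$. So \eqref{5.15} yields the required positivity on a smaller open interval $I'\ni\lambda_*$, and $H$ is purely absolutely continuous in $I'$.

Restrict to $|s|<\delta$ and apply Fubini's theorem. It follows that the direct integral of $H_V(\theta)$ over a small neighborhood of $\theta_*$ is purely absolutely continuous in $I'$. This operator is unitarily equivalent to a part of $H_V$, and $\lambda_*$ lies in the spectrum of each of its fibers. Thus $\lambda_*\in\sigma_{ac}(H_V)$.
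\end{proof}

\appendix

\section{Basic Facts on Inverse Scattering on the Line}\label{sA}

Let $I\subset(0,\infty)$ be a compact interval, and let $R\in C_0^\infty(I^\circ)$ satisfy $|R|\le1/2$. Extend $R$ to $\bbR$ by $R(-k)=\ol{R(k)}$, and put
\begin{equation}
t(k)=\exp\bigg(\frac1{2\pi i}\int_\bbR dk'\,\frac{\ln(1-|R(k')|^2)}{k'-k-i0}\bigg),\quad \wti R=-\ol R\,t/\ol t.\label{A.1}
\end{equation}
The following is a special case of the classical characterization of scattering data.

\begin{theorem}[{\cite{Fa64}, \cite{DT79}, \cite[Sect.~3.5]{Ma86}}]\label{tA.1}
There is a real-valued $q\in L^1(\bbR;(1+|y|)dy)$ such that $-u''+qu=k^2u$ has the transmission coefficient $t$ and the reflection coefficients $R$ and $\wti R$ for incidence from the left and from the right, respectively. It is given by $q(y)=-\partial_yB(y,0)$, where $B(y,\cdot)\in L^2((0,\infty))$ solves
\begin{equation}
B(y,s)+F(y+s)+\int_0^\infty ds'\,F(y+s+s')B(y,s')=0,\quad s\geq0,\label{A.2}
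\end{equation}
with $F(y)=\pi^{-1}\int_\bbR dk\,\wti R(k)e^{2iky}$. The same formulas with $R$ in place of $\wti R$ yield $q(-y)$.
\end{theorem}

\begin{lemma}\label{lA.2}
$(i)$ For $r\in\bbN$ one has $\|q\|_{C^r}\le C\|R\|_\infty$, where $C$ depends only on $r$ and $I$.

$(ii)$ Let $R=\omega R_0e^{iT\Theta}$ on $I$, with $\omega\in\bbT$, a fixed $R_0$, and a fixed real polynomial $\Theta$. If the bounded open interval $\cY'$ contains $\frac12\Theta'(\supp R_0)$, then $\int_{\bbR\backslash T\cY'}dy\,|q(y)|\to0$ as $T\to\infty$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
The Hankel operator in \eqref{A.2} has norm at most $\|R\|_\infty\le1/2$ in $L^2((0,\infty))$. Its $j$th derivative in $y$ has norm at most $\sup_k|2k|^j|R(k)|$. Differentiating \eqref{A.2}, one obtains inductively
\[
\|\partial_y^jB(y,\cdot)\|_{L^2((0,\infty))}\le C\|F\|_{H^j((y,\infty))}.
\]
Moreover, $\|F\|_{H^j(\bbR)}\le C\|R\|_\infty$ by Plancherel's theorem. Setting $s=0$ in \eqref{A.2} and differentiating then gives
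\begin{equation}
|q^{(j)}(y)|\le C\|F\|_{H^{j+2}((y,\infty))},\label{A.3}
\end{equation}
where all constants depend only on $j$ and $I$. This proves $(i)$.

In case $(ii)$, the function $t$ is smooth and does not depend on $T$ or $\omega$. For $k>0$, the phase in the integral defining $F$ is $2ky-T\Theta(k)$, and the part $k<0$ contributes the complex conjugate. If $y\ge T\sup\cY'$, the derivative of this phase is bounded below on $\supp R_0$ by a positive multiple of $T+|y|$, while its higher derivatives are $O(T)$. Repeated integration by parts shows that $F$, $F'$, and $F''$ are $O((T+|y|)^{-3})$ there. By \eqref{A.3}, the integral of $|q|$ over $[T\sup\cY',\infty)$ tends to zero. The half-line $y\le T\inf\cY'$ is treated in the same way, using the formula for $q(-y)$.
\end{proof}

\end{document}
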